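# A short proof of the refined pointwise estimates for a 1D viscous compressible flow with a point mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a point mass immersed in a one-dimensional barotropic viscous compressible fluid. Koike proved a pointwise bound for the error made when the flow is replaced by diffusion waves and inter-diffusion waves, and used it to decide when the velocity of the mass decays exactly like $t^{-3/2}$. We give a short proof of this bound under weaker assumptions: the data lie in $H^4$ instead of $H^6$, and no condition is imposed on their antiderivatives. A time-independent extension turns the problem into a Cauchy problem. The residual of an improved approximation is then estimated with a single algebraic profile.

## 1. Introduction

A solid moving in a compressible fluid gives up its momentum to sound waves. Its motion at large times is decided by the weak disturbance that these waves leave behind. To understand this fluid–structure interaction, one therefore needs estimates of the flow that are pointwise in space and time.

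For a point mass in one dimension, Koike [3] proved that the velocity satisfies $V(t)=O(t^{-3/2})$. In [4] he refined the underlying estimates and characterized the data for which this rate is attained. Our purpose is to give a simpler proof of the main theorem of [4].

Below we introduce the equations and describe the method. Section 2 states the theorem and Section 3 proves it. One elementary lemma is proved in Appendix A.

### 1.1. Model equations

We use the Lagrangian mass coordinate $x\in\mathbb R_*=\mathbb R\setminus\{0\}$, with a unit point mass at $x=0$. The specific volume $v$, the fluid velocity $u$ and the velocity $V$ of the mass satisfy

$$
\begin{cases}
v_t=u_x,\qquad u_t=\sigma_x, & x\in\mathbb R_*,\ t>0,\\
u(0_\pm,t)=V(t),\qquad V'(t)=[\![\sigma]\!](t), & t>0,\\
(v,u,V)|_{t=0}=(v_0,u_0,V_0).
\end{cases}\tag{1.1}
$$

Here $\sigma=p(1)-p(v)+\nu u_x/v$ and $[\![f]\!]=f(0_+)-f(0_-)$. The viscosity $\nu$ is a positive constant. The pressure $p$ is smooth, with $p'(1)<0$ and $p''(1)\ne0$.

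Throughout, $i\in\{1,2\}$, $j=3-i$, $T=t+1$ and $S=s+1$. Put

$$
\tau=v-1,\qquad c=\sqrt{-p'(1)},\qquad \lambda_1=c,\qquad\lambda_2=-c,\qquad \kappa=\frac{p''(1)}{4c^2},
$$

$$
u_i=\kappa(u-\lambda_i\tau),\qquad N=\kappa(\sigma-c^2\tau-\nu u_x),\qquad D_i=\partial_t+\lambda_i\partial_x,\qquad L_i=D_i-\frac\nu2\partial_x^2 .
$$

The $u_i$ are the characteristic components used in [4]. On $\mathbb R_*$ they satisfy

$$
D_iu_i=\partial_x(\kappa\nu u_x+N),\qquad\text{equivalently}\qquad L_iu_i=\frac\nu2\partial_x^2u_j+\partial_xN.\tag{1.2}
$$

### 1.2. Long-time behavior of a point mass

The pointwise theory of the Cauchy problem is due to Zeng [9] and Liu and Zeng [7]. The proof in [4] follows their method. It uses the refined expansion of Green's function in [8], Green's functions for transmission and reflection at the mass, a weighted estimate of the derivative of the solution, and eleven general lemmas on convolutions. Higher-order expansions for the Cauchy problem are given in [1, 5, 6]; those works do not treat the point mass.

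Our proof rests on four observations.

1. **The mass can be removed.** The solution on $x>0$ extends explicitly to a solution of a problem on $\mathbb R$, so no boundary integrals arise.
2. **A better approximation makes the linear theory easier.** We put two small corrections into the approximation and discard them at the end. The residual is then so small that the basic bound for Green's function suffices.
3. **One profile bounds all kernels and sources.** It is stable under convolution, so only one-dimensional time integrals remain.
4. **Only a uniform bound is needed for the derivative of the velocity.** A difference quotient gives it without loss of regularity.

Several ingredients come from earlier work. The extension is the classical method of images for a Robin condition, and its exponential kernel appears in the transmitted Green's function of [3]. The use of $L_i-L_j=2\lambda_i\partial_x$ after time $\sqrt t$ is from [7, Lemma 3.4]. The Cole–Hopf conjugation of the linearized Burgers equation is used in [2, 6]. Our two corrections are simplified forms of terms in the expansion of [5]. The work [6] also combines a weighted bound for the remainder with unweighted bounds for its derivatives.

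We quote two results: global existence in $H^4$ and the basic bound for Green's function of the linear Cauchy problem. Both predate [4], and they are stated in Section 3.1. No lemma of [4] and no nonlinear decay estimate is used.

## 2. Main theorem

### 2.1. Diffusion waves and inter-diffusion waves

Let $u_{0i}=u_i|_{t=0}$ and $M_i=\int u_{0i}\,dx+\kappa V_0$. The diffusion wave $\theta_i$ is the self-similar solution of

$$
L_i\theta_i+\partial_x(\theta_i^2/2)=0\tag{2.1}
$$

that starts at $t=-1$ from a Dirac mass of size $M_i$. With $g_i(x,t)=(2\pi\nu t)^{-1/2}e^{-(x-\lambda_it)^2/(2\nu t)}$, it is given by

$$
\theta_i=-\nu\frac{\partial_x\phi_i}{\phi_i},\qquad \phi_i=1+(e^{M_i/\nu}-1)\int_x^\infty g_i(x',T)\,dx',\qquad L_i\phi_i=0.\tag{2.2}
$$

The inter-diffusion wave $\xi_i$ of [4] is the bounded solution on $\mathbb R$ of

$$
L_i\xi_i+\partial_x(\theta_i\xi_i+\theta_j^2/2)=0,\qquad \xi_i(x,0)=0.\tag{2.3}
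$$

### 2.2. Refined pointwise estimates of solutions

Let $\|\cdot\|_4$ denote the $H^4(\mathbb R_*)$-norm, and put $\gamma_i=(-1)^i\nu/(4c)$ and

$$
\Psi_i=[(x-\lambda_iT)^2+T]^{-7/8}+[|x-\lambda_jT|^7+T^5]^{-1/4}.
$$

**Theorem 2.1.** *There are $\delta_0,C>0$ with the following property. Let $v_0-1,u_0\in H^4(\mathbb R_*)$ and $V_0\in\mathbb R$ satisfy*

$$
u_0(0_\pm)=V_0,\qquad \partial_x\sigma_0(0_\pm)=[\![\sigma_0]\!],\qquad\text{where }\sigma_0=\sigma|_{t=0},\tag{2.4}
$$

*and suppose that*

$$
\delta:=\sum_{i=1}^2\Big(\|u_{0i}\|_4+\sup_{x\in\mathbb R_*}(1+|x|)^{7/4}|u_{0i}(x)|\Big)\le\delta_0 .
$$

*Then the global solution of (1.1) satisfies*

$$
|u_i-\theta_i-\xi_i-\gamma_j\partial_x\theta_j|\le C\delta\,\Psi_i\qquad(x\in\mathbb R_*,\ t\ge0,\ i=1,2).\tag{2.5}
$$

**Remark 2.1.** This contains [4, Theorem 2.1], which has the same conclusion. There the data lie in $H^6$ and satisfy a third compatibility condition. The constant $\delta$ there is also larger: it includes the $H^6$-norm and weighted norms of the antiderivatives of $u_{0i}$.

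**Remark 2.2.** At $x=0_\pm$, estimate (2.5) gives

$$
|V(t)-(2\kappa)^{-1}(\xi_1+\xi_2)(0,t)|\le C\delta T^{-7/4}.
$$

The criterion in [4] for the rate $t^{-3/2}$ follows from this and a study of $\xi_i(0,t)$, which we do not repeat.

## 3. Proofs

We write $f\lesssim\varphi$ or $f=O(\varphi)$ if $|f|\le C\varphi$ with $C$ depending only on $p$ and $\nu$. We write $f\simeq\varphi$ for a two-sided bound. The notation

$$
f=O_*(\varphi)\qquad\text{means}\qquad|\partial_x^kf|\le C_kT^{-k/2}\varphi\quad\text{for every }k\ge0 .
$$

Such bounds can be multiplied. Convolutions are in $x$, and $\delta_{\rm D}$ is the Dirac measure. Equations on $\mathbb R$ hold in the sense of distributions. We apply Duhamel's formula only to functions continuous in $t$ with values in $L^2$, for which the Fourier transform justifies it. We assume that $\delta$ is small, and note that $|V_0|+|M_i|\lesssim\delta$.

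### 3.1. Global-in-time existence and Green's function

**Theorem 3.1** ([3, Theorem 1.1]). *If (2.4) holds and $\|v_0-1\|_4+\|u_0\|_4$ is sufficiently small, then (1.1) has a unique classical solution with*

$$
\tau\in C([0,\infty);H^4)\cap C^1([0,\infty);H^3),\qquad u\in C([0,\infty);H^4)\cap C^1([0,\infty);H^2),
$$

*$u_x\in L^2(0,\infty;H^4)$ and $V\in C^2([0,\infty))$, the Sobolev spaces being taken on $\mathbb R_*$. Moreover, $\|\tau(t)\|_4+\|u(t)\|_4\lesssim\|v_0-1\|_4+\|u_0\|_4$ for all $t\ge0$.*

Let $G$ be the fundamental matrix on $\mathbb R$ of the linear system $\tau_t=u_x$, $u_t=c^2\tau_x+\nu u_{xx}$. Let $G^*$ be that of the system in which the viscosity matrix $\operatorname{diag}(0,\nu)$ is replaced by $(\nu/2)I$. In characteristic components, $G^*$ is $\operatorname{diag}(g_1,g_2)$.

**Theorem 3.2** ([9]; [7, Theorem 5.8]). *For $k=0,1,2$,*

$$
\partial_x^k(G-G^*)=e^{-c^2t/\nu}\sum_{l=0}^kA_l(t)\,\delta_{\rm D}^{(k-l)}+R_k,\qquad |R_k|\lesssim T^{-1/2}t^{-(k+1)/2}\sum_{i=1}^2e^{-(x-\lambda_it)^2/(Ct)} .
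$$

*The $A_l$ are matrices of polynomials, $A_0=\operatorname{diag}(1,0)$, and $A_1$ has zero diagonal.*

### 3.2. Pointwise estimates of convolutions

Our profile is $\Gamma_a(z)=a^{3/8}(|z|+\sqrt a)^{-7/4}$, whose integral does not depend on $a>0$. Put

$$
d_i=|x-\lambda_iT|+\sqrt T,\qquad h_i=\Gamma_T(x-\lambda_iT)=T^{3/8}d_i^{-7/4},\qquad h=h_1+h_2,
$$

$$
\Psi_0=\min\{T^{-5/4},\,T^{-3/8}h\},\qquad Z_i^a=\min\{d_i^{-1-a},\,T^{3/8-a}h_i\}\quad(a=\tfrac12,\tfrac34).
$$

The function $h$ is even in $x$. Directly from the definitions,

$$
h\lesssim T^{-1/2},\qquad T^{-3/4}h\lesssim\Psi_0,\qquad \Psi_i\simeq d_i^{-7/4}+\Psi_0\lesssim T^{-3/8}h,\qquad T^{-a/2}h_i\le Z_i^a .\tag{3.1}
$$

In particular $Z_i^{3/4}=d_i^{-7/4}\lesssim\Psi_i$. The kernels satisfy

$$
|\partial_x^kg_i|\le C_kt^{-k/2}\Gamma_t(x-\lambda_it),\qquad |R_k|\lesssim T^{-1/2}t^{-k/2}\sum_{i=1}^2\Gamma_t(x-\lambda_it).\tag{3.2}
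$$

Let $K_1(r)=r^{-1/2}$ and $K_2(r)=\min\{r^{-1/2},r^{-1}\}$. For $l=1,2$ define

$$
J_{il}[K,a]=\int_0^tK(t-s)\,S^{-a}\,\Gamma_T\big(x-\lambda_i(t-s)-\lambda_lS\big)\,ds .
$$

**Lemma 3.1.** *The following bounds hold.*

- (i) $\Gamma_a*\Gamma_b\lesssim\Gamma_{a+b}$ *for $a,b>0$.*
- (ii) $J_{ii}[K_1,\frac78]+J_{ij}[K_1,\frac54]\lesssim\Psi_i$.
- (iii) $J_{il}[K_2,\frac78]\lesssim\Psi_0$ *for $l=1,2$.*
- (iv) $\int_{\sqrt T-1}^tS^{-1-a}\,\Gamma_T(x-\lambda_i(t-s)-\lambda_jS)\,ds\lesssim Z_i^a$ *for $a=\frac12,\frac34$.*
- (v) $\int_0^te^{-(t-s)/C}S^{-7/8}h(x,s)\,ds\lesssim T^{-7/8}h$.

The proof is in Appendix A. By (i), $J_{il}[K,a]$ dominates the space-time convolution of a kernel bounded by $K(t)\Gamma_t(x-\lambda_it)$ with a source bounded by $T^{-a}h_l$.

Write $\mathcal G_if=\int_0^tg_i(t-s)*f(s)\,ds$. In the next three statements, hypotheses on an interval $[0,t_*]$ give conclusions on that interval, with constants independent of $t_*$.

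**Lemma 3.2.** *Let $a\in\{\frac12,\frac34\}$, $s_0=\sqrt T-1$ and $|f|\le T^{-a}h_j$. Then*

$$
2\lambda_i\,\mathcal G_i\partial_xf=f-\int_{s_0}^tg_i(t-s)*L_jf(s)\,ds+O(Z_i^a).\tag{3.3}
$$

*If moreover $f=O_*(T^{-a}h_j)$ and $L_jf=O_*(T^{-1-a}h_j)$, then $\mathcal G_i\partial_xf=f/(2\lambda_i)+O_*(Z_i^a)$.*

*Proof.* Note that $0\le s_0\le t/2$. On $[s_0,t]$, write $2\lambda_i\partial_xf=L_if-L_jf$ and use Duhamel's formula for $L_if$. This gives (3.3) with the error term

$$
2\lambda_i\int_0^{s_0}\partial_xg_i(t-s)*f(s)\,ds-g_i(t-s_0)*f(s_0).
$$

For $S\le\sqrt T$ we have $\Gamma_T(x-\lambda_i(t-s)-\lambda_jS)\simeq h_i$. By Lemma 3.1(i), the error is therefore $O(T^{-a/2}h_i)=O(Z_i^a)$.

Under the additional hypotheses, Lemma 3.1(iv) bounds the integral in (3.3) by $CZ_i^a$. To estimate derivatives, put them on $g_i$ when $t\ge1$ and $s\le t/2$, and on $f$ or $L_jf$ otherwise. In either case each derivative contributes a factor $O(T^{-1/2})$. ∎

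We shall use the kernel

$$
\varrho(x)=2e^{2x}\mathbf 1_-(x),\qquad \varrho'=2\varrho-2\delta_{\rm D},
$$

where $\mathbf 1_-$ is the indicator function of $(-\infty,0)$. Since $\varrho\lesssim\Gamma_1$, convolution with $\varrho$ or $\varrho'$ preserves a bound by $h_l$, up to a constant.

**Lemma 3.3.** *We have $\mathcal G_i\partial_xf=O(\Psi_i)$ if $f$ is of one of the following types.*

- (a) $|f|\le T^{-7/8}h_i+T^{-5/4}h_j$.
- (b) $f=\varrho'*f_0$ *with* $|f_0|\le T^{-7/8}h$.
- (c) $|f|\le T^{-7/8}h_j$ *and* $D_jf=\partial_xf_1+f_2$, *with* $|f_1|\le T^{-5/4}h_j$ *and* $|f_2|\le T^{-7/4}h_j$.

*Proof.* Type (a) is Lemma 3.1(ii). For type (b), use $\partial_xg_i*(\varrho'*f_0)$ when $t-s\le1$ and $\partial_x^2g_i*(\varrho*f_0)$ when $t-s>1$. Then Lemma 3.1(iii) applies. Both arguments bound the absolute value of the integrand, so they remain valid on any subinterval of $[0,t]$.

For type (c), write $f=\varrho*f-\frac12\varrho'*f$. The second term is of type (b). To the first we apply (3.3) with $a=3/4$. Here $\varrho*f=O(\Psi_0)$ and

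$$
L_j(\varrho*f)=\partial_x\Big(\varrho*f_1-\frac\nu2\varrho'*f\Big)+\varrho*f_2 .
$$

The three terms are covered by (a), (b) and Lemma 3.1(iv), respectively. ∎

The next result compares the linear system with two heat equations.

**Proposition 3.1.** *Let $L_iy_i=\frac\nu2\partial_x^2y_j+\partial_xF_i$ on $\mathbb R$ for $i=1,2$. Assume that*

$$
|y_i(x,0)|\le(1+|x|)^{-7/4},\qquad\int y_i(x,0)\,dx=0,\qquad|F_1|+|F_2|+|\partial_x(F_1-F_2)|\le T^{-7/8}h .
$$

*Then $y_i=\mathcal G_i\partial_xF_i+O(\Psi_i)$. Moreover, $y=y_1+y_2$ satisfies*

$$
T^2\,|y(x+T^{-2},t)-y(x,t)|\lesssim T^{-5/4}\qquad(t\ge1).\tag{3.4}
$$

*Proof.* Put $\mathbf y=((y_2-y_1)/c,\ y_1+y_2)$ and $\mathbf F=((F_2-F_1)/c,\ F_1+F_2)$. Then

$$
\mathbf y(t)=G(t)*\mathbf y(0)+\int_0^t\partial_xG(t-s)*\mathbf F(s)\,ds .\tag{3.5}
$$

The contribution of $G^*$ to $y_i$ is $g_i(t)*y_i(0)+\mathcal G_i\partial_xF_i$.

*The source.* By the form of $A_0$ and $A_1$, the singular parts of $\partial_xG$ and of the second row of $\partial_x^2G$ take at most one derivative of $\mathbf F$, and only of its first component. They therefore produce terms

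$$
O\big(e^{-(t-s)/C}S^{-7/8}h(x,s)\big).\tag{3.6}
$$

By (3.2) and Lemma 3.1(iii) and (v), $G-G^*$ contributes $O(\Psi_0)$ to the integral in (3.5).

*The data.* Lemma 3.1(i) gives $g_i(t)*y_i(0)=O(h_i)$ and $(G-G^*)*\mathbf y(0)=O(T^{-1/2}h)$. This suffices for $t\le1$, so let $t\ge1$.

Put $d=|x-\lambda_it|+\sqrt t\simeq d_i$. We have $g_i(x,t)\lesssim d^{-1}$, and $\partial_xg_i(x-x',t)=O(d^{-2})$ for $|x'|\le d/2$. Using the vanishing mean and splitting at $|x'|=d/2$, we find

$$
\Big|\int\big(g_i(x-x',t)-g_i(x,t)\big)y_i(x',0)\,dx'\Big|\lesssim d^{-2}d^{1/4}+d^{-7/4}+d^{-1}d^{-3/4}\lesssim\Psi_i .
$$

Next, $\mathbf y(0)=\partial_x\Phi$ with $\Phi=O((1+|x|)^{-3/4})$, and $\|\Gamma_t*|\Phi|\|_\infty\lesssim t^{-3/8}$. By Theorem 3.2 and (3.2),

$$
|\partial_x(G-G^*)*\Phi|+|(\partial_x^2G*\Phi)_2|\lesssim T^{-11/8},\tag{3.7}
$$

where the subscript denotes the second component. Thus $(G-G^*)*\mathbf y(0)$ is both $O(T^{-11/8})$ and $O(T^{-1/2}h)$, hence $O(\Psi_0)$. The first assertion follows.

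*The difference quotient.* Take the second component of (3.5). The part of the integral over $[t-T^{-8},t]$ is $O(T^{-4})$, so it contributes $O(T^{-2})$ to the left side of (3.4). By (3.6), (3.7) and Lemma 3.1(i) and (v), the $x$-derivative of the rest is bounded by a constant times

$$
T^{-11/8}+T^{-1/2}\int_0^{t-T^{-8}}(t-s)^{-1}S^{-7/8}\,ds\lesssim T^{-11/8}\log(T+1)\lesssim T^{-5/4}.\qquad ∎
$$

### 3.3. Reduction to the whole line

The reflection $(\tau,u,V)(x,t)\mapsto(\tau,-u,-V)(-x,t)$ preserves (1.1) and $\delta$. It replaces $u_i(x,t)$ by $-u_j(-x,t)$, and acts in the same way on $\theta_i$, $\xi_i$ and the approximation $\bar u_i$ constructed below. It is therefore enough to estimate the solution for $x>0$.

Let $f^{\rm e}$ and $f^{\rm o}$ be the even and odd parts of $f$. Define

$$
\mathcal E_{\rm e}f=f+\varrho'*(\mathbf 1_-f^{\rm e}),\qquad \mathcal E_{\rm o}f=f+\varrho'*(\mathbf 1_-f^{\rm o}).
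$$

Both operators leave $f$ unchanged on $x>0$ and preserve its integral. Put

$$
\tilde\tau=\mathcal E_{\rm o}\tau,\qquad\tilde u=\mathcal E_{\rm e}u+V\varrho,\qquad\tilde u_i=\kappa(\tilde u-\lambda_i\tilde\tau).
$$

**Lemma 3.4.** *We have $\tilde u_i=u_i$ for $x>0$. On the whole line,*

$$
L_i\tilde u_i=\frac\nu2\partial_x^2\tilde u_j+\partial_x\mathcal E_{\rm o}N,\qquad|\tilde u_i(x,0)|\lesssim\delta(1+|x|)^{-7/4},\qquad\int\tilde u_i(x,0)\,dx=M_i .\tag{3.8}
$$

*Moreover, $(1+|x|)^{7/4}u_i$ is bounded on $\mathbb R_*\times[0,t_*]$ for each finite $t_*$.*

*Proof.* In this proof, $f_x$ is the derivative on $\mathbb R_*$ and $\partial_xf$ is the distributional derivative on $\mathbb R$. Since $u(0_\pm,t)=V$, we have $\partial_xu=u_x$ and

$$
\partial_x(\mathbf 1_-u^{\rm e})=\mathbf 1_-(u_x)^{\rm o}-V\delta_{\rm D}.
$$

Hence $\partial_x\tilde u=\mathcal E_{\rm o}u_x=\partial_t\tilde\tau$. Similarly,

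$$
\partial_x\sigma=\sigma_x+[\![\sigma]\!]\delta_{\rm D},\qquad\partial_x(\mathbf 1_-\sigma^{\rm o})=\mathbf 1_-(\sigma_x)^{\rm e}+\tfrac12[\![\sigma]\!]\delta_{\rm D}.
$$

As $\delta_{\rm D}+\varrho'/2=\varrho$, Newton's law $V'=[\![\sigma]\!]$ gives

$$
\partial_x\mathcal E_{\rm o}\sigma=\mathcal E_{\rm e}\sigma_x+[\![\sigma]\!]\varrho=\partial_t\tilde u .
$$

Finally, $\mathcal E_{\rm o}\sigma=c^2\tilde\tau+\nu\partial_x\tilde u+\kappa^{-1}\mathcal E_{\rm o}N$. This proves the equation in (3.8). The statements about the data follow from the exponential decay of $\varrho$ and $\int\varrho=1$.

For the last assertion, let $m_R=\min\{(1+|x|)^{7/4},R\}$ with $R\ge1$. This weight is even and satisfies $m_R(x)\le(1+|x-x'|)^{7/4}m_R(x')$. By Theorem 3.2, for $t\le t_*$, the kernel $G$ and the second column of $\partial_xG$ are measures. Their total variations with weight $(1+|x|)^{7/4}$ are at most $C(t_*)$ and $C(t_*)t^{-1/2}$.

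Theorem 3.1 gives $N=O(|\tau|)$. Duhamel's formula for (3.8) and for its reflection then shows that $X(t)=\|m_R(\tau,u)(t)\|_\infty$ satisfies

$$
X(t)\le C(t_*)\Big(1+\int_0^t(t-s)^{-1/2}X(s)\,ds\Big).
$$

Apply Gronwall's inequality and let $R\to\infty$. ∎

### 3.4. Properties of inter-diffusion waves

By (2.2),

$$
\phi_i^{\pm1}=O_*(1),\qquad\theta_i=O_*\big(\delta T^{-1/2}e^{-(x-\lambda_iT)^2/(CT)}\big)=O_*(\delta h_i).
$$

Call a function *negligible* if it is $O_*(\delta e^{-(|x|+T)/C})$. The functions $\theta_i$ and $\partial_x\phi_i$ are negligible where $x/(\lambda_iT)\le1/2$. Their products with $\theta_j$ are therefore negligible everywhere, with an extra factor $\delta$.

We write $Z_i=Z_i^{1/2}$ and introduce the auxiliary wave

$$
\eta_i=-\mathcal G_i\partial_x(\theta_j\xi_j).
$$

**Lemma 3.5.** *We have $\xi_i=-\theta_j^2/(4\lambda_i)+O_*(\delta^2Z_i)$ and $\eta_i=O_*(\delta^3\Psi_i)$.*

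*Proof.* Let $f=-\phi_i\theta_j^2/2$ and $\omega=\mathcal G_if$. By (2.2), every smooth $\Xi$ satisfies $L_i(\phi_i\Xi)=\phi_i(L_i\Xi+\theta_i\partial_x\Xi)$. Taking $\Xi=\omega/\phi_i$ and differentiating, we see that the solution of (2.3) is

$$
\xi_i=\partial_x(\omega/\phi_i)=\phi_i^{-1}\big(\partial_x\omega+\theta_i\omega/\nu\big).
$$

We have $f=O_*(\delta^2T^{-1/2}h_j)$. Also

$$
L_j\theta_j^2=-2\theta_j^2\partial_x\theta_j-\nu(\partial_x\theta_j)^2,\qquad L_j\phi_i=-2\lambda_i\partial_x\phi_i,
$$

so $L_jf=O_*(\delta^2T^{-3/2}h_j)$. Lemma 3.2 with $a=1/2$ gives $\partial_x\omega=f/(2\lambda_i)+O_*(\delta^2Z_i)$.

Since $Z_i\le d_i^{-3/2}$, integration in $x$ yields $\omega=O_*(\delta^2T^{-1/4})$. By (3.1), $\theta_i\omega=O_*(\delta^3Z_i)$. This proves the first claim.

In particular, $\xi_j=O_*(\delta^2T^{-3/4})$, so $\theta_j\xi_j=O_*(\delta^3T^{-3/4}h_j)$. By (2.1) and (2.3),

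$$
L_j(\theta_j\xi_j)=\xi_jL_j\theta_j+\theta_jL_j\xi_j-\nu\,\partial_x\theta_j\,\partial_x\xi_j=O_*(\delta^3T^{-7/4}h_j).
$$

Lemma 3.2 with $a=3/4$ and (3.1) prove the second claim. ∎

Our approximation is

$$
\bar u_i=b_i+\gamma_j\partial_xb_j,\qquad b_i=\theta_i+\xi_i+\eta_i .
$$

By Lemma 3.5 and (3.1),

$$
b_i=O_*(\delta h_i+\delta T^{-3/8}h_j),\qquad\xi_i,\ \eta_i=O_*\big(\delta\min\{T^{-3/4},T^{-1/8}h\}\big).\tag{3.9}
$$

Hence $\partial_x(\xi_i+\eta_i)=O(\delta\Psi_0)$, and

$$
\bar u_i=\theta_i+\xi_i+\gamma_j\partial_x\theta_j+O(\delta\Psi_i).\tag{3.10}
$$

The wave $\eta_i$ was chosen so that $b_1$ and $b_2$ have the same source:

$$
L_ib_i=-\partial_xq,\qquad q=\tfrac12(\theta_1^2+\theta_2^2)+\theta_1\xi_1+\theta_2\xi_2 .
$$

Since $L_i=L_j+2\lambda_i\partial_x$ and $2\lambda_i\gamma_j=\nu/2$, we obtain the exact identity

$$
L_i\bar u_i-\frac\nu2\partial_x^2\bar u_j=-\partial_x\Big(q+\gamma_j\partial_xq+\frac\nu2\gamma_i\partial_x^2b_i\Big).\tag{3.11}
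$$

### 3.5. Structure of the nonlinear term

Let $w_i=u_i-\bar u_i$. For finite $t_*$, define the following quantities, with norms taken on $\mathbb R_*$:

$$
P=\sup_{t\le t_*}\sum_i\Big\|\frac{w_i}{\Psi_i}\Big\|_\infty,\qquad
Q=\sup_{t\le t_*}\Big\{\sum_i\Big\|\frac{w_i}{\Psi_i+T^{-5/4}}\Big\|_\infty+T^{5/4}\|\partial_x(w_1+w_2)\|_\infty\Big\}.
$$

By Lemma 3.4 and (3.9), $P$ is finite. By Theorem 3.1, $Q$ is continuous in $t_*$, and $Q\lesssim\delta$ at $t_*=0$. (We use two quantities because $P$ is not known to be continuous.) Put

$$
\varepsilon=\delta+Q,\qquad E=\delta+P+Q .
$$

**Lemma 3.6.** *If $\varepsilon\le1$, then for $t\le t_*$,*

$$
N+q=O(\varepsilon E\,T^{-7/8}h),\qquad\mathcal G_i\partial_x(N+q)=O(\varepsilon E\,\Psi_i).
$$

*Proof.* We first expand $N+q$ on the half-line $I_j=\{\lambda_jx>0\}$. There $\theta_i$ is negligible, $h\le2h_j$ and $d_i\ge cT$. In particular $Z_i+\Psi_i\lesssim T^{-5/4}$ on $I_j$. Abbreviate

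$$
\theta=\theta_j,\qquad\xi=\xi_j,\qquad z=u_j-\theta-\xi,\qquad m=\gamma_j\theta_x-\frac{\theta^2}{4\lambda_i},\qquad e=u_i-m .
$$

Write $f\in[\alpha,\beta]$ if $|f|\lesssim\min\{\varepsilon T^{-\alpha},ET^{-\beta}h\}$ on $I_j$. The product of an element of $[\alpha,\beta]$ and an element of $[\alpha',\beta']$ is

$$
O\big(\varepsilon E\,T^{-\max\{\alpha+\beta',\,\alpha'+\beta\}}h\big).
$$

Lemma 3.5, (3.9), (3.10) and the definitions of $P$ and $Q$ give

$$
\theta\in[\tfrac12,0],\qquad\xi\in[\tfrac34,\tfrac18],\qquad z\in[\tfrac78,\tfrac38],\qquad m,\ \theta_x\in[1,\tfrac12],\qquad e\in[\tfrac54,\tfrac18],
$$

$$
2\kappa\lambda_i\tau=\theta+\xi+z-m-e,\qquad2\kappa u_x=\theta_x+O(\varepsilon T^{-5/4}).\tag{3.12}
$$

By Taylor's formula,

$$
N=-\tfrac12(2\kappa\lambda_i\tau)^2-\tfrac16\kappa p'''(1)\tau^3-\kappa\nu\tau u_x+O(\tau^4+\tau^2|u_x|).
$$

We now work modulo $O(\varepsilon ET^{-5/4}h)$. By the product rule, the first term equals

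$$
-\tfrac12\theta^2-\theta\xi-\tfrac12\xi^2-(\theta+\xi)z+\theta m .
$$

In the second and third terms we may replace $2\kappa\lambda_i\tau$ by $\theta$, since the difference lies in $[\frac34,\frac18]$. We may also replace $2\kappa u_x$ by $\theta_x$. The Taylor remainder is absorbed in the error, and $q$ reduces to $\frac12\theta^2+\theta\xi$. Thus, with constants $c_1,c_2$ depending only on $p$, $\nu$ and $j$,

$$
N+q=n+O(\varepsilon ET^{-5/4}h),\qquad n=-(\theta+\xi)z-\tfrac12\xi^2+c_1\theta^3+c_2\theta\theta_x\qquad\text{on }I_j .\tag{3.13}
$$

The product rule gives $n=O(\varepsilon ET^{-7/8}h)$. Taking $j=1,2$ proves the first assertion.

For the second, fix $i$. Let $\chi=\chi_0(x/(\lambda_jT))$, where $\chi_0$ is smooth, vanishes on $(-\infty,\frac14]$ and equals $1$ on $[\frac12,\infty)$. Then $|\chi_x|+|D_j\chi|\lesssim T^{-1}$, and the support of $\chi$ avoids the mass.

At points of $I_j$ where $\chi\ne1$, the wave $\theta$ is negligible and $\xi=O(\delta T^{-3/2})$. So $n=O(\varepsilon ET^{-5/4}h)$ at those points. On the opposite half-line, $h\le2h_i$. Therefore $N+q-\chi n$ is of type (a) in Lemma 3.3, up to a factor $C\varepsilon E$.

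It remains to show that $\chi n$ is of type (c), up to the same factor. By (2.1), (2.3) and (3.9), $D_j\theta$ and $D_j\xi$ are $O_*(\delta T^{-1}h_j)$ on $I_j$. Hence

$$
D_j\big[\chi\,(-\tfrac12\xi^2+c_1\theta^3+c_2\theta\theta_x)\big]=O(\delta^2T^{-7/4}h_j).
$$

The coefficient $\psi=\chi(\theta+\xi)$ of the remaining term satisfies

$$
|\psi|+T^{1/2}|\psi_x|+T|D_j\psi|\lesssim\delta h_j .
$$

By (1.2), (2.1) and (2.3), on $I_j$ we have

$$
D_jz=\partial_xY,\qquad Y=\kappa\nu u_x-\frac\nu2(\theta+\xi)_x+N+q-\theta_i\xi_i .
$$

By (3.9), (3.12) and the first assertion, $Y=O(ET^{-5/4})$. Consequently,

$$
D_j(\psi z)=\partial_x(\psi Y)+(zD_j\psi-\psi_xY),
$$

where $\psi Y=O(\delta ET^{-5/4}h_j)$ and the last bracket is $O(\delta ET^{-7/4}h_j)$. This is type (c), and Lemma 3.3 completes the proof. ∎

### 3.6. Proof of Theorem 2.1

Assume $\varepsilon\le1$, and put $y_i=\tilde u_i-\bar u_i$. Then $y_i=w_i$ for $x>0$. Since $\bar u_i(\cdot,0)=(\theta_i+\gamma_j\partial_x\theta_j)(\cdot,0)$, Lemma 3.4 shows that $y_i(\cdot,0)$ has integral zero and is $O(\delta(1+|x|)^{-7/4})$.

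By (3.8) and (3.11), $y_i$ solves the system of Proposition 3.1 with

$$
F_i=\mathcal E_{\rm o}N+q+\gamma_jq_x+\frac\nu2\gamma_i\partial_x^2b_i .
$$

The function $q^{\rm o}$ vanishes at $x=0$, so $\varrho'*(\mathbf 1_-q^{\rm o})=\varrho*(\mathbf 1_-(q_x)^{\rm e})$. Therefore

$$
F_i=(N+q)+\varrho'*\big(\mathbf 1_-(N+q)^{\rm o}\big)-\varrho*\big(\mathbf 1_-(q_x)^{\rm e}\big)+\gamma_jq_x+\frac\nu2\gamma_i\partial_x^2b_i .\tag{3.14}
$$

Put $B=\delta+\varepsilon E$. By Lemma 3.6 and (3.9), every term in (3.14) is $O(BT^{-7/8}h)$. Only the last two terms depend on $i$, and they are $O_*(\delta T^{-1}h)$. So the hypotheses of Proposition 3.1 hold after division by $CB$.

We claim that $\mathcal G_i\partial_xF_i=O(B\Psi_i)$. The first term of (3.14) is covered by Lemma 3.6. Up to a factor $CB$, the second is of type (b), and the last is of type (a) by (3.9).

For the third and fourth terms, put $\vartheta_l=\theta_l\partial_x\theta_l$. Since $\theta_l$ is negligible where $\lambda_lx<0$, we have, modulo $O(\delta T^{-5/4}h)$,

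$$
q_x=\vartheta_1+\vartheta_2,\qquad\mathbf 1_-(q_x)^{\rm e}=\tfrac12\big(\vartheta_2(x,t)+\vartheta_1(-x,t)\big).
$$

The errors are of type (a), also after convolution with $\varrho$. By (2.1), each function $f$ on the right satisfies

$$
|f|+T|D_lf|\lesssim\delta T^{-1}h_l
$$

for one value of $l$; for $\vartheta_1(-x,t)$ this value is $l=2$. The same bound holds for $\varrho*f$. Such a function is of type (a) if $l=i$ and of type (c) if $l=j$. This proves the claim.

Proposition 3.1 now gives $w_i=O(B\Psi_i)$ for $x>0$. By Theorem 3.1 and (3.9), the first and second derivatives of $w=w_1+w_2$ are $O(\delta)$ on $x>0$. For $t\ge1$ and $x>0$, Taylor's formula and (3.4) yield

$$
|w_x(x,t)|\le T^2|w(x+T^{-2},t)-w(x,t)|+C\delta T^{-2}\lesssim BT^{-5/4}.
$$

For $t\le1$, the bound $w_x=O(\delta)$ gives the same conclusion. Reflection gives both estimates for $x<0$.

We have shown that there is $C_0\ge1$, independent of $t_*$, such that

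$$
P+Q\le C_0\big[\delta+(\delta+Q)(\delta+P+Q)\big]\qquad\text{whenever }\delta+Q\le1 .
$$

Since $P$ is finite, $\delta+Q\le1/(2C_0)$ implies $P+Q\le(2C_0+1)\delta$. Recall that $Q$ is continuous in $t_*$ and is initially $O(\delta)$. If $\delta_0$ is small enough, then $\delta+Q$ never reaches $1/(2C_0)$. Hence $P\lesssim\delta$ for every $t_*$. Together with (3.10), this is (2.5). ∎

## Appendix A. Proof of Lemma 3.1

For (i), assume $a\le b$. If $|z'|\le\frac12(|z|+\sqrt b)$, then $\Gamma_b(z-z')\lesssim\Gamma_b(z)$. Otherwise $\Gamma_a(z')\lesssim\Gamma_b(z)$. Integrating the other factor in each case gives $\Gamma_a*\Gamma_b\lesssim\Gamma_b\simeq\Gamma_{a+b}$.

Part (v) follows from $T/S\le1+t-s$ and $h(x,s)\lesssim(1+t-s)^{7/4}h(x,t)$.

For $t\le1$, all the weights in (ii)–(iv) are comparable to $(1+|x|)^{-7/4}$, and the bounds are immediate. Let $t\ge1$. When $l=i$, the factor $\Gamma_T$ equals $h_i$, so

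$$
J_{ii}[K_1,\tfrac78]\lesssim T^{-3/8}h_i\lesssim\Psi_i,\qquad J_{ii}[K_2,\tfrac78]\lesssim T^{-7/8}\log(T+1)\,h_i\lesssim\Psi_0 .
$$

When $l=j$, we use the following inequality. Let $f>0$ be decreasing on $(0,\infty)$, let $I\subset(0,T]$ be an interval, and put $d=|z|+\sqrt T$. Then

$$
\int_If(r)\,\Gamma_T(z\pm2cr)\,dr\lesssim\Gamma_T(z)\int_If(r)\,dr+f\Big(\frac d{4c}\Big)\mathbf 1_{\{d\le4cT\}}.\tag{A.1}
$$

Indeed, $\Gamma_T(z\pm2cr)\lesssim\Gamma_T(z)$ for $r\le d/(4c)$. For larger $r$, bound $f$ by $f(d/(4c))$ and integrate $\Gamma_T$.

The argument of $\Gamma_T$ in $J_{ij}$ can be written in two ways:

$$
x-\lambda_i(t-s)-\lambda_jS=(x-\lambda_iT)+2\lambda_iS=(x-\lambda_jT)-2\lambda_i(t-s).
$$

Put $\mathbf 1_l=\mathbf 1_{\{d_l\le4cT\}}$. Using the first form and (A.1) with $r=S$, we bound the integral in (iv) by

$$
C\big(T^{-a/2}h_i+d_i^{-1-a}\mathbf 1_i\big)\lesssim Z_i^a .
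$$

For (ii) and (iii), use the first form with $r=S$ on $s\le t/2$, where $K(t-s)\simeq K(T)$. Use the second form with $r=t-s$ on $s\ge t/2$, where $S\simeq T$. Then (A.1) gives

$$
\begin{aligned}
J_{ij}[K_1,\tfrac54]&\lesssim T^{-1/2}h_i+T^{-1/2}d_i^{-5/4}\mathbf 1_i+T^{-3/4}h_j+T^{-5/4}d_j^{-1/2}\mathbf 1_j,\\
J_{ij}[K_2,\tfrac78]&\lesssim T^{-7/8}h_i+T^{-1}d_i^{-7/8}\mathbf 1_i+T^{-7/8}\log(T+1)\,h_j+T^{-7/8}d_j^{-1}\mathbf 1_j .
\end{aligned}
$$

Where $\mathbf 1_l\ne0$, we have $\sqrt T\le d_l\lesssim T$. Hence the first two terms of the first line are $O(d_i^{-7/4})$. Each of the other six terms is both $O(T^{-5/4})$ and $O(d_1^{-7/4}+d_2^{-7/4})$, and so is $O(\Psi_0)$. ∎
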